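\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\bfk}{\boldsymbol{k}}
\newcommand{\bfp}{\boldsymbol{p}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfr}{\boldsymbol{r}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathbb{K}}

\title{Beyond Passarino-Veltman: A universal basis for 1-loop integrals in Nonrelativistic Effective Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We present a complete reduction of 1-loop integrals that mix relativistic, Coulomb, Schr\"odinger, static and eikonal propagators. Every such integral is a linear combination of integrals with at most five propagators, each raised to the first power, and with numerator $1$, $k^0$ or $(k^0)^2$. This holds for any number of legs, any tensor rank and any propagator powers, and at every kinematic point, including those with vanishing Gram determinants. The exact number of master integrals in a sector follows from the zeros of two explicit polynomials in $k^0$ and never exceeds three. No reduction with rational coefficients can lower this bound. We also determine the functions that appear at all orders in the dimensional regulator. They are obtained by repeated integration from algebraic functions and from complete elliptic integrals attached to triangle sectors. An explicit Coulomb gauge triangle shows that the elliptic integrals cannot be avoided, so that ordinary Passarino-Veltman functions do not suffice in nonrelativistic theories.
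}

\begin{document}
\maketitle

\section{Introduction}

Effective Field Theories (EFTs) split a problem with widely separated scales into a sequence of simpler problems. For slowly moving particles this leads to nonrelativistic EFTs (NREFTs) such as NRQED, NRQCD \cite{CL,BBL} and pNRQCD \cite{PS,BPSV}. Their Feynman rules are invariant under rotations but not under Lorentz boosts. A single diagram may therefore contain lines with very different dispersion relations, e.g.\ a transverse gluon, an instantaneous Coulomb interaction and a heavy quark that obeys the Schr\"odinger equation.

In covariant theories, the automation of 1-loop calculations rests on two facts. All tensor integrals reduce to a short list of scalar integrals that does not depend on the process \cite{PV}, and the functions to which these integrals evaluate are known \cite{tHV}. The \textsc{FeynOnium} framework of Brambilla, Chung, Shtabovenko and Vairo \cite{FeynOnium} brought much of the algebraic part of this technology to NREFTs. Its authors also pointed out where the analogy ends. There is no universal basis for the nonstandard integrals, so that master integrals must be identified and evaluated anew in each calculation. Integrals that mix covariant and Cartesian propagators need the intervention of the user, who often has to integrate over the loop energy by hand. Vanishing Gram determinants are excluded. Later work has improved the tensor decomposition \cite{Chang,FC102}, but to our knowledge it has not produced such a basis.

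In this work we construct the missing basis. We give an algorithm that reduces an arbitrary mixed integral, and we prove that it terminates at every kinematic point with at most three master integrals per sector. We then show that three integrals are really necessary. Finally, we identify the class of functions that the basis evaluates to. It is strictly larger than in the covariant case, and a simple test tells us in advance when the new functions are absent. All results are analytic, and we do not provide a software implementation.

The paper is organized as follows. Section~\ref{sec:integrals} defines the integrals, and section~\ref{sec:existing} reviews earlier approaches. The reduction is stated and derived in section~\ref{sec:reduction}. Its usage and the resulting class of functions are the subject of section~\ref{sec:usage}. Section~\ref{sec:examples} contains three examples, two of which prove that the general statements are optimal. We conclude in section~\ref{sec:summary}. The differential equations for the master integrals are derived and solved in appendix~\ref{app:de}.

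\section{One-loop integrals in nonrelativistic theories}\label{sec:integrals}

We work in $d=3-2\eps$ spatial dimensions with 3-dimensional external vectors and write
\begin{equation}
x=k^0,\qquad \bfk=\bar{\bfk}+\hat{\bfk},\qquad \bar{\bfk}=(y_1,y_2,y_3),\qquad \mu=\hat{\bfk}^2,
\end{equation}
where $\hat{\bfk}$ is the $(-2\eps)$-dimensional part of the loop momentum. We consider the integrals
\begin{equation}
\int_k \frac{\mathcal N(x,\bfk)}{D_1^{\nu_1}\cdots D_N^{\nu_N}},\qquad
D_j=a_j\bfk^2+2\,\bfb_j\cdot\bfk+c_j(x),\qquad \int_k=\int d^d\bfk\int dx .
\label{eq:family}
\end{equation}
Here $\mathcal N$ is a polynomial, the $\nu_j$ are integers, $a_j\in\mathbb R$, $\bfb_j\in\mathbb R^3$, and $c_j$ is a complex polynomial of degree at most two. No $D_j$ vanishes identically, and there are no other restrictions on the kinematics. Table~\ref{tab:props} shows the most common denominators of this form.

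\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Propagator & Denominator\\
\hline
Relativistic, with limiting speed $u$ & $(x+E)^2-u^2(\bfk+\bfp)^2-M^2$\\
Coulomb, Yukawa or transverse projector & $(\bfk+\bfp)^2+M^2$\\
Schr\"odinger & $\pm x+E-(\bfk+\bfp)^2/(2M)$\\
Static, pNRQCD singlet or octet & $\pm x+E$\\
Eikonal & $v^0x-\bfv\cdot\bfk+E$\\
\hline
\end{tabular}
\caption{Denominators covered by eq.\,\eqref{eq:family}. All parameters may differ from line to line.}
\label{tab:props}
\end{table}

Free indices are removed without inverting a Gram matrix. The components of $\bar{\bfk}$ are the variables $y_a$, odd powers of $\hat{\bfk}$ drop out, and
\begin{equation}
\hat{\bfk}^{i_1}\cdots\hat{\bfk}^{i_{2r}}\to\frac{\mu^r}{2^r(-\eps)_r}\sum_{\text{pairings}}\hat\delta^{i_1i_2}\cdots\hat\delta^{i_{2r-1}i_{2r}},
\label{eq:average}
\end{equation}
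with $(\alpha)_r=\Gamma(\alpha+r)/\Gamma(\alpha)$. It thus suffices to treat numerators that are polynomials in $x$, $y_a$ and $\mu$.

Let $\KK=\mathbb C(\eps)$ be the field of rational functions of $\eps$. A \emph{sector} is a subset $S\subseteq\{1,\dots,N\}$. Its integrands form the ring
\begin{equation}
R_S=\KK\bigl[x,\,y_1,\,y_2,\,y_3,\,\mu,\ 1/D_j\ (j\in S)\bigr].
\end{equation}
A \emph{total derivative} in $R_S$ is an expression
\begin{equation}
\partial_xF_0+\sum_{a=1}^3\partial_{y_a}F_a+\theta F_4,\qquad \theta=\mu\partial_\mu-\eps,\qquad F_i\in R_S .
\label{eq:total}
\end{equation}
Since $\theta F$ is the divergence of $\hat{\bfk}F/2$, these are ordinary integration-by-parts (IBP) identities \cite{CT} in momentum space.

Our reduction formulas are identities between integrands modulo total derivatives. Like all IBP relations, they hold for the integrals in any regularization in which the integrals exist and total derivatives integrate to zero. Pinch and rapidity singularities must therefore be regularized beforehand. The $i\eta$ terms may be kept as part of the $c_j$. In explicit calculations we use
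\begin{equation}
\int dx\,f=i\pi\Bigl(\sum_{\mathrm{Im}\,x>0}\mathrm{Res}f-\sum_{\mathrm{Im}\,x<0}\mathrm{Res}f\Bigr),
\label{eq:energy}
\end{equation}
which agrees with the ordinary integral when that converges and vanishes for every rational derivative $f=\partial_xF$. Purely Cartesian integrals are brought to the form of eq.\,\eqref{eq:family} by inserting $1=(i/\pi)\int dx/(x+i\eta)$.

\section{Existing approaches to noncovariant loop integrals}\label{sec:existing}

The closest earlier result is the generalized Passarino-Veltman scheme of Chang \cite{Chang}. It treats relativistic propagators with different limiting speeds and uses rotational symmetry to eliminate spatial indices. Purely temporal components are kept as additional building blocks, whose number therefore grows with the tensor rank. Nonrelativistic propagators are left there as an open problem. Chang's scheme also applies at finite temperature and density, which we do not consider. \textsc{FeynCalc} 10 added general tools for integral families \cite{FC10}, and version 10.2 can perform tensor decompositions at zero Gram determinant \cite{FC102}. The subsequent reduction is delegated to IBP programs, one family at a time.

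Special classes of integrals have been studied in more depth. Exceptional kinematics is well understood for covariant integrals \cite{DD}, and massive Cartesian integrals were reduced and evaluated in \cite{ABSZ}. Coulomb gauge integrals were computed in split dimensional regularization \cite{LW,HL}. Watson and Reinhardt \cite{WR} used separate temporal and spatial IBP identities together with differential equations to obtain the massless 2-point functions in this gauge.

On the general side, the number of master integrals of a Feynman integral family is known to be finite \cite{SP}. It can be computed from critical points \cite{LP} or from an Euler characteristic \cite{BBKP}, although degenerate kinematics requires care \cite{CFPS}. For a generic sector, the critical point criterion gives the same number as our formula. What we add is a bound that is uniform over all families of the form \eqref{eq:family}, together with an explicit basis, an explicit reduction and an exact count at degenerate points.

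Several of our tools are standard. The change of variables is a spatial version of the Baikov representation \cite{Baikov}, and we use dimension shifts in the spirit of \cite{Tarasov}. The description of integrands modulo total derivatives and subsectors follows the twisted cohomology approach of \cite{MM,CP}. The partial fraction identity is due to Leinartas \cite{Leinartas}. The reduction in one variable and the associated differential equations belong to the classical theory of hypergeometric integrals \cite{AK}.

Finally, elliptic curves are known to occur at 1-loop in the master integrals for the cosmological wavefunction \cite{BBMMV,MS}. The denominators in that problem are sums of moduli of 3-momenta and are not of the form \eqref{eq:family}. Nevertheless, one of those curves will reappear in section~\ref{sec:triangle}.

\section{Reduction to master integrals}\label{sec:reduction}

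\subsection{Sectors and their master integrals}\label{sec:statement}

As usual, the number of master integrals of a sector is the dimension $h_S$ over $\KK$ of
\begin{equation}
H_S=R_S\Big/\Bigl(\text{total derivatives in }R_S+\sum_{j\in S}R_{S\setminus j}\Bigr).
\end{equation}
If $a_j=0$ for all $j\in S$, which includes the empty sector, then $h_S=0$. Indeed, every integrand is then a sum of terms $\mu^mg$ with $g$ independent of $\mu$, and $\mu^mg=\theta(\mu^mg)/(m-\eps)$.

For any other sector we label the denominators by $1,\dots,n$ and denote by $t\le4$ the rank of the vectors $(a_j,\bfb_j)\in\mathbb R^4$. We choose the labels such that the first $t$ vectors are independent and $a_1\neq0$. A shift of $\bar{\bfk}$, which preserves the linear relations among these vectors, makes $\bfb_1=0$. Then $\bfb_2,\dots,\bfb_t$ are real and linearly independent, so that their Gram matrix $G_{ij}=\bfb_i\cdot\bfb_j$ is \emph{always} invertible. In terms of $z_j=D_j$, $j\le t$, we have
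\begin{equation}
s\equiv\bfk^2=\frac{z_1-c_1(x)}{a_1},\qquad v_j\equiv\bfb_j\cdot\bfk=\frac{z_j-c_j(x)-a_js}{2}.
\end{equation}
The first polynomial that characterizes the sector is
\begin{equation}
P(x)=\mathcal P(x,0),\qquad \mathcal P(x,z)=s-\sum_{i,j=2}^tv_i\,(G^{-1})_{ij}\,v_j .
\label{eq:P}
\end{equation}
It is the squared radius of the sphere $D_1=\dots=D_t=0$ at fixed energy. Its degree is at most four, and at most two if $t=1$. For $P\not\equiv0$ we write $\rho$ for the number of its distinct complex zeros.

If $n=t+1$, there is a second polynomial $q$ of degree at most two, defined by the unique relation
\begin{equation}
D_n=q(x)+\sum_{j=1}^t\alpha_jD_j .
\label{eq:q}
\end{equation}
For nonconstant $q$ we let $\tilde q$ be the product of the factors $x-x_0$, where $x_0$ runs over the distinct zeros of $q$ with $P(x_0)\neq0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
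\begin{tabular}{|l|c|l|}
\hline
Sector & $h_S$ & Numerators over $D_1\cdots D_n$\\
\hline
$n=t$ and $P$ not constant & $\rho-1$ & $x^l$, \ $0\le l<\rho-1$\\
$n=t+1$ and $q$ not constant & $\deg\tilde q$ & $x^l\,q/\tilde q$, \ $0\le l<\deg\tilde q$\\
All other cases & $0$ & none\\
\hline
\end{tabular}
\caption{The master integrals of an arbitrary sector.}
\label{tab:masters}
\end{table}

Our main result consists of two statements, both valid at every kinematic point.
\begin{enumerate}
\item The integrands in table~\ref{tab:masters} form a basis of $H_S$. In particular, sectors with $n=1,2,3,4,5$ denominators have at most $1,3,3,3,2$ master integrals respectively, and sectors with $n\ge6$ have none.
\item Every integral \eqref{eq:family} is a linear combination, with coefficients rational in $\eps$, of
\begin{equation}
I_S^{(l)}=\int_k\frac{(k^0)^l}{\prod_{j\in S}D_j},\qquad |S|\le5,\qquad l=0,1,2 .
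\label{eq:basis}
\end{equation}
\end{enumerate}
The second statement follows from the first by induction on the number of denominators. The rest of this section is devoted to the proof of the first.

As for the Passarino-Veltman functions, the word basis refers to each sector separately. Symmetries, partial fraction relations and relations that descend from larger sectors \cite{CFPS} can shorten the list for a particular family.

\subsection{Dimension shifts}

At intermediate steps it is convenient to admit negative powers of $\mu$, i.e.\ integrals in lower dimensions. Let us show that replacing all $R_S$ by $\tilde R_S=R_S[1/\mu]$ does not change $H_S$. Because of
\begin{equation}
(\theta+m+\eps)\,\mu^{-m}g=\mu^{-m+1}\partial_\mu g,
\end{equation}
the operator
\begin{equation}
\Pi=\prod_{m=1}^{m_0}\Bigl(1+\frac{\theta}{m+\eps}\Bigr)
\label{eq:Pi}
\end{equation}
maps $\mu^{-m_0}R_S$ into $R_S$ for every $S$. It commutes with $\partial_x$, $\partial_{y_a}$ and $\theta$, and $\Pi-1$ is $\theta$ times a polynomial in $\theta$. Hence every $f\in\tilde R_S$ is equivalent to $\Pi f\in R_S$ for large $m_0$. Conversely, let $f\in R_S$ be a sum of total derivatives and subsector terms that contain $1/\mu$. Applying $\Pi$ gives such a representation of $\Pi f$ without $1/\mu$, and $f-\Pi f$ is a total derivative in $R_S$. This proves the claim.

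From now on we work in $\tilde R_S$. For any variable $u$ we define
\begin{equation}
\nabla_uF=w^{-1}\partial_u(wF),\qquad w=\mu^{-1-\eps}.
\end{equation}
Since $\theta F=\nabla_\mu(\mu F)$, an integrand $f$ is a total derivative precisely if $wf$ is the divergence of $w$ times a vector field with components in $\tilde R_S$. This condition keeps its form under polynomial changes of variables with a polynomial inverse, because these have a constant Jacobian.

\subsection{Partial fractioning}\label{sec:apart}

All denominators of the sector are polynomials in the $t+1$ variables $x,z_1,\dots,z_t$. If $n=t+1$ and $q$ is constant, they depend only on the $z_j$. In this case, and whenever $n\ge t+2$, there are more denominators than variables. For any $\nu_j\geq1$ the polynomials $D_j^{\nu_j}$ then satisfy a nontrivial algebraic relation
\begin{equation}
\sum_\beta C_\beta\prod_jD_j^{\nu_j\beta_j}=0 .
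\end{equation}
Following \cite{Leinartas}, we choose a multi-index $\beta^0$ of minimal total degree with $C_{\beta^0}\neq0$ and obtain
\begin{equation}
\prod_jD_j^{-\nu_j}=-\sum_{\beta\neq\beta^0}\frac{C_\beta}{C_{\beta^0}}\prod_jD_j^{\nu_j(\beta_j-\beta^0_j-1)} .
\label{eq:apart}
\end{equation}
Every term on the right has $\beta_j>\beta^0_j$ for some $j$ and so belongs to a subsector. Thus $h_S=0$ in these cases.

\subsection{Spatial components}\label{sec:spatial}

We rotate the frame such that $\bfb_2,\dots,\bfb_t$ span the first $t-1$ axes. Then $y_1,\dots,y_{t-1}$ are linear combinations of the $v_j$, and
\begin{equation}
\mu=\mathcal P(x,z)-\sum_{a=t}^3y_a^2 .
\label{eq:mu}
\end{equation}
The change to the variables $(x,z_1,\dots,z_t,y_t,\dots,y_3)$ is polynomial in both directions. All partial derivatives below refer to these variables. With $S_0=\{1,\dots,t\}$ we introduce
\begin{equation}
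L=\tilde R_{S_0}\Big/\sum_{j=1}^t\tilde R_{S_0\setminus j},\qquad
V=L\Big/\Bigl(\sum_{j=1}^t\nabla_{z_j}L+\sum_{a=t}^3\nabla_{y_a}L\Bigr).
\end{equation}
Thus $V$ is what remains after dropping subsectors and using all identities at fixed energy. Polynomials in $x$ and the operator $\nabla_x$ act on $V$. We claim that $V=0$ if $P\equiv0$, and that otherwise
\begin{equation}
V\cong\KK[x,1/P],\qquad \nabla_x\ \leftrightarrow\ \nabla\equiv\partial_x+(\gamma-1)\frac{P'}{P},\qquad \gamma=\frac{4-t}{2}-\eps .
\label{eq:V}
\end{equation}
This isomorphism is $\KK[x]$-linear and maps $1/(z_1\cdots z_t)$ to $1$.

Up to $\nabla_{z_j}$ and $\nabla_{y_a}$ derivatives we have
\begin{subequations}\label{eq:lower}
\begin{align}
\frac{F}{z_j^{\nu}}&\simeq\frac{\nabla_{z_j}F}{(\nu-1)\,z_j^{\nu-1}}, &&\nu\ge2,\label{eq:lowerz}\\
y_a^{i+1}\mu^mF&\simeq\frac{i}{2(m-\eps)}\,y_a^{i-1}\mu^{m+1}F, &&i\ge0,\quad\partial_{y_a}F=0 .\label{eq:lowery}
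\end{align}
\end{subequations}
These follow from $\nabla_{z_j}(F/z_j^{\nu-1})$ and $\nabla_{y_a}(y_a^i\mu^{m+1}F)$. The first rule makes all poles in the $z_j$ simple. Terms with a factor $z_j$ in the numerator then vanish in $L$, and the second rule removes the $y_a$. Hence $V$ is spanned by
\begin{equation}
[g]_m=\frac{g(x)\,\mu^m}{z_1\cdots z_t},\qquad g\in\KK[x],\quad m\in\mathbb Z .
\end{equation}
By eq.\,\eqref{eq:mu}, $P$ equals $\mu+\sum_ay_a^2$ up to terms with a factor $z_j$. Eq.\,\eqref{eq:lowery} with $i=1$ therefore gives
\begin{equation}
[gP]_m=\Bigl(1+\frac{4-t}{2(m-\eps)}\Bigr)[g]_{m+1}=\frac{m+\gamma}{m-\eps}\,[g]_{m+1}.
\label{eq:shift}
\end{equation}
If $P\equiv0$, this shows that $V=0$.

Otherwise we set $\kappa_m=(-\eps)_m/(\gamma)_m$, so that $(m+\gamma)\kappa_{m+1}=(m-\eps)\kappa_m$. By eq.\,\eqref{eq:shift}, the formula
\begin{equation}
\Phi(gP^m)=[g]_m/\kappa_m
\label{eq:Phi}
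\end{equation}
defines a $\KK[x]$-linear map from $\KK[x,1/P]$ onto $V$. It converts $\nabla$ into $\nabla_x$, since
\begin{equation}
\nabla_x[g]_m=[g']_m+(m-1-\eps)[gP']_{m-1}=\kappa_m\,\Phi\bigl(g'P^m+(m-1+\gamma)\,gP'P^{m-1}\bigr).
\label{eq:intertwine}
\end{equation}

It remains to show that $\Phi$ is injective. Suppose that $[g]_m$ is a finite sum of subsector terms and of $\nabla_{z_j}$ and $\nabla_{y_a}$ derivatives. We fix $x$ with $P(x)\neq0$, multiply this identity by $w$ and take the residue at $z_1=\dots=z_t=0$. This removes the subsector terms and the $\nabla_{z_j}$ derivatives. If $t<4$, we then put $y_a=\sqrt{P(x)}\,u_a$ and integrate over the real unit ball in the $u_a$. The remaining terms are polynomials in $u$ times $(1-u^2)^{r-\eps}$ with finitely many integers $r$. For $\mathrm{Re}\,\eps$ sufficiently negative the integrals converge and the $\nabla_{y_a}$ derivatives give no boundary terms. The same operations turn $[g]_m$ into $g(x)$ times a nonzero factor. Hence $g=0$, which completes the proof of eq.\,\eqref{eq:V}.

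\subsection{Temporal component}\label{sec:temporal}

For $n=t$ we have $H_S=V/\nabla_xV$. This vanishes if $P\equiv0$. It also vanishes if $P$ is a nonzero constant, because $\nabla=\partial_x$ maps $\KK[x]$ onto itself. In the remaining case we write
\begin{equation}
P=P_0\prod_{i=1}^\rho(x-x_i)^{e_i},\qquad W=\prod_{i=1}^\rho(x-x_i).
\label{eq:roots}
\end{equation}
Then
\begin{subequations}\label{eq:hermite}
\begin{align}
\nabla\frac{W}{(x-x_i)^j}&=\bigl[1-j+(\gamma-1)e_i\bigr]\frac{W'(x_i)}{(x-x_i)^j}+\dots, &&j\ge1,\label{eq:hermitea}\\
\nabla(Wx^j)&=\bigl[\rho+j+(\gamma-1)\deg P\bigr]\,x^{\rho+j-1}+\dots, &&j\ge0 .\label{eq:hermiteb}
\end{align}
\end{subequations}
In the first line the dots stand for lower poles at the same point $x_i$ and a polynomial. In the second they stand for a polynomial of lower degree. Both square brackets depend on $\eps$ and are therefore invertible in $\KK$. The first identity removes all poles, and the second all powers $x^l$ with $l\ge\rho-1$.

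The surviving monomials are independent. Indeed, let $\nabla g$ be a polynomial, with $0\neq g\in\KK[x,1/P]$. The operator $\nabla$ lowers the order of vanishing at each $x_i$ by exactly one. Thus $g$ is a polynomial divisible by $W$, and eq.\,\eqref{eq:hermiteb} gives $\deg\nabla g\ge\rho-1$. This proves the first line of table~\ref{tab:masters}.

\subsection{Dependent denominators}\label{sec:dependent}

We are left with $n=t+1$ and nonconstant $q$. This case arises for static propagators, transverse projectors, vanishing spatial Gram determinants and pentagons.

Dropping from $\tilde R_S$ all terms that lack one of $D_1,\dots,D_t$ leaves the localization $L[1/D_n]$, i.e.\ the fractions with numerator in $L$ and a power of $D_n$ as denominator. The terms that lack $D_n$ form the image of $L$. We write eq.\,\eqref{eq:q} as $D_n=q+\lambda$ with $\lambda=\sum_j\alpha_jz_j$. An element of $L$ with pole orders $\nu_j$ is annihilated by $\lambda^r$ once $r>\sum_j(\nu_j-1)$. Consequently, both series
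\begin{equation}
\frac1{D_n}=\sum_{r\ge0}\frac{(-\lambda)^r}{q^{r+1}},\qquad \frac1q=\sum_{r\ge0}\frac{\lambda^r}{D_n^{r+1}}
\label{eq:geometric}
\end{equation}
terminate on every element, and
\begin{equation}
L[1/D_n]=L[1/(qD_n)]=L[1/q].
\end{equation}
Derivatives act on all three spaces by the quotient rule, so that they respect this identification. Moreover, $\nabla_{z_j}$ and $\nabla_{y_a}$ commute with functions of $x$. Hence $H_S$ is the quotient of $V[1/q]$ by the image of $V$ and by $\nabla_xV[1/q]$.

If $P\equiv0$, this quotient vanishes, in agreement with $\tilde q=1$. Otherwise eq.\,\eqref{eq:V} gives
\begin{equation}
H_S\cong\frac{\KK[x,1/(Pq)]}{\KK[x,1/P]+\nabla\,\KK[x,1/(Pq)]} .
\label{eq:Hdep}
\end{equation}
Modulo $\KK[x,1/P]$, a function is determined by its principal parts at the zeros $x_0$ of $\tilde q$. Since $P'/P$ is regular there, we have modulo $\KK[x,1/P]$
\begin{equation}
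\nabla(x-x_0)^{-j}=-j\,(x-x_0)^{-j-1}+\text{lower poles at }x_0,\qquad j\ge1 .
\label{eq:polered}
\end{equation}
All higher poles can thus be reduced to simple ones. No combination of simple poles can be removed, because $\nabla g$ is either regular at $x_0$ or has at least a double pole there. The functions $x^l/\tilde q$ with $0\le l<\deg\tilde q$ therefore form a basis.

Finally, only the term $r=0$ of eq.\,\eqref{eq:geometric} survives when it multiplies $1/(z_1\cdots z_t)$. Hence $x^l/\tilde q$ corresponds to the integrand $x^l(q/\tilde q)/(D_1\cdots D_n)$. This is the second line of table~\ref{tab:masters}, and the proof is complete.

\section{Usage and evaluation}\label{sec:usage}

\subsection{Reduction in practice}

The derivation above amounts to the following recipe.
\begin{enumerate}
\item Remove free indices with eq.\,\eqref{eq:average}. Select a sector with the largest number of denominators. Discard it if all its $a_j$ vanish, and otherwise compute $t$, $P$ and, if present, $q$.
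\item If section~\ref{sec:apart} applies, use eq.\,\eqref{eq:apart} and proceed to the next sector.
\item Otherwise map the integrand to a rational function of $x$ with eqs.\,\eqref{eq:lower}, \eqref{eq:shift} and \eqref{eq:Phi}. For $n=t+1$, first expand $1/D_n$ with eq.\,\eqref{eq:geometric}.
\item Reduce this function with eqs.\,\eqref{eq:hermite} or \eqref{eq:polered}, and read off the coefficients of the master integrals.
\item Subtract the master integrands and the total derivatives that were used, after converting $1/q$ back to $1/D_n$. Apply the operator \eqref{eq:Pi}. The remainder lies in subsectors, where the procedure is repeated.
\end{enumerate}
No contour integration over $k^0$ is involved. The recipe uses only arithmetic and zeros of polynomials, so that it also applies when the kinematics depends algebraically on real parameters. The final identity is a linear system whose entries are rational in $\eps$ and in the input parameters. Its coefficients can therefore be chosen rational in both.

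One can also write a recurrence that includes all subsector terms. Let $Z\in R_S$ depend only on $x$ and the $z_j$. Then $\nabla_x(\mu Z)=\mu\,\partial_xZ-\eps Z\,\partial_x\mathcal P$, and eqs.\,\eqref{eq:mu} and \eqref{eq:lowery} allow us to replace $\mu$ by $-\eps\mathcal P/\gamma$. It follows that
\begin{equation}
\int_k\bigl(\mathcal P\,\partial_xZ+\gamma\,Z\,\partial_x\mathcal P\bigr)=0,
\label{eq:recurrence}
\end{equation}
where $\partial_x$ is taken at fixed $z_j$.

Table~\ref{tab:masters} also explains when scalar integrals are enough. Suppose that there is a single constant $\zeta$ such that
\begin{equation}
c_j(x)=\zeta\,a_j\,x^2+\text{terms of degree}\le1\qquad\text{for all }j .
\label{eq:common}
\end{equation}
Then $x^2$ cancels in all $v_j$ and in $q$, so that $\deg P\le2$ and $\deg q\le1$. Every sector has at most one master integral, and its numerator is constant. The choice $\zeta=-1$ recovers the familiar result for covariant and eikonal propagators. The choice $\zeta=0$ gives the same result for any combination of Schr\"odinger, Coulomb, static and eikonal propagators.

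\subsection{Classes of functions}\label{sec:functions}

Let the kinematics depend algebraically on a real parameter $\tau$. We restrict $\tau$ to an interval on which all ranks, degrees and multiplicities are constant. As always in the method of differential equations \cite{Kotikov}, we consider regularized integrals that have Laurent expansions in $\eps$, are analytic in $\tau$ and can be differentiated under the integral sign.

We call a sector \emph{elliptic} if $n=t=3$ and $P$ has degree three or four and only simple zeros. Let $\mathcal F$ be the smallest field of functions of $\tau$ that is closed under taking primitives and contains
\begin{itemize}
\item all algebraic functions,
\item the complete elliptic integrals of the first and second kind on the curves $Y^2=P(x)$, for all elliptic sectors of the family.
\end{itemize}
Then \emph{every coefficient in the $\eps$-expansion of every integral of the family belongs to $\mathcal F$}. The proof is given in appendix~\ref{app:de}.

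Boxes and pentagons thus introduce no curves beyond those of their triangles. If the family has no elliptic sector, algebraic functions and repeated integration suffice at all orders. This is the case whenever eq.\,\eqref{eq:common} holds. It is also the case whenever all $\bfb_j$ are parallel, as in a self-energy with one external direction, since then $t\le2$.

\section{Examples}\label{sec:examples}

In the following we write $p=|\bfp|>0$ and leave the Feynman prescription implicit.

\subsection{Massless 2-point functions in Coulomb gauge}

The gluon self-energy in Coulomb gauge leads to the family
\begin{equation}
D_1=x^2-\bfk^2,\quad D_2=(\bfk-\bfp)^2,\quad D_3=\bfk^2,\quad D_4=(x-E)^2-(\bfk-\bfp)^2,
\end{equation}
where we take $E^2\neq p^2$. The reflection $(x,\bfk)\to(E-x,\bfp-\bfk)$ exchanges $1\leftrightarrow4$ and $2\leftrightarrow3$. The tadpoles have $P\equiv0$ or $\rho=1$, and the top sector has $n=t+2$, so that none of them has a master integral. Up to the reflection, the other sectors are those of table~\ref{tab:example}.

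\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$S$ & $P$ & $q$ & $h_S$ & Numerator\\
\hline
$\{1,2\}$ & $-(x^2-p^2)^2/(4p^2)$ & & 1 & $1$\\
$\{1,4\}$ & $x^2-(2Ex-E^2+p^2)^2/(4p^2)$ & & 1 & $1$\\
$\{1,3\}$ & $x^2$ & $x^2$ & 0 & \\
$\{2,3\}$ & $-p^2/4$ & & 0 & \\
$\{1,2,3\}$ & as for $\{1,2\}$ & $x^2$ & 1 & $x$\\
$\{1,3,4\}$ & as for $\{1,4\}$ & $x^2$ & 1 & $x$\\
\hline
\end{tabular}
\caption{Sectors of the massless Coulomb gauge 2-point family.}
\label{tab:example}
\end{table}

The master integral of $\{1,2,3\}$ is odd in $x$ and vanishes. The whole family therefore reduces to two elementary bubbles and to $\int_kx/(D_1D_3D_4)$. The latter is the integral $A^4$ of \cite{WR}, up to a Wick rotation. The other two nontrivial integrals evaluated there, $A$ and $B$, are reducible.

As an explicit reduction we take $\int_k1/(D_1D_2D_3)$, the mixed pNRQCD integral that is treated by residues in \cite{FeynOnium}. Here $\gamma=1-\eps$ and $D_3=s=x^2-z_1$. We write $\langle g\rangle=\int_kg/(D_1D_2)$. Terms in which $D_1$ or $D_2$ cancels belong to sectors without master integrals and vanish. Eq.\,\eqref{eq:recurrence} with $Z=x/(z_1z_2s)$ gives
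\begin{equation}
(4\gamma-1)\langle s\rangle+(2-4\gamma)\,p^2\langle1\rangle-p^4\langle1/s\rangle=0 .
\end{equation}
With $W=x^2-p^2$, eq.\,\eqref{eq:hermiteb} reads $\nabla(Wx)=(4\gamma-1)x^2-p^2$, so that $(4\gamma-1)\langle s\rangle=p^2\langle1\rangle$. Hence
\begin{equation}
\int_k\frac{1}{k^2\,\bfk^2(\bfk-\bfp)^2}=\frac{4\eps-1}{p^2}\int_k\frac1{k^2(\bfk-\bfp)^2}.
\label{eq:example1}
\end{equation}
This can be checked independently. The energy integration and the standard massless bubble formula yield
\begin{equation}
\langle s^{-j}\rangle=-i\pi^{5/2-\eps}\,p^{-2j-2\eps}\,
\frac{\Gamma(1-j-\eps)\,\Gamma(\tfrac12-\eps)\,\Gamma(j+\eps)}{\Gamma(j+\tfrac12)\,\Gamma(\tfrac32-j-2\eps)},
\end{equation}
and the ratio of the values for $j=1$ and $j=0$ is indeed $(4\eps-1)/p^2$.

\subsection{Self-energy with recoil in NRQED}\label{sec:selfenergy}

Let us now consider a photon and an unexpanded Schr\"odinger propagator with mass $M>p$,
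\begin{equation}
B_l=\int_k\frac{x^l}{(x^2-\bfk^2)(\Delta-2Mx+2\bfp\cdot\bfk-\bfk^2)},\qquad\Delta=2ME-p^2 .
\end{equation}
Both tadpoles have $\rho=1$ and vanish. For the bubble we find
\begin{equation}
P=-\frac{1}{4p^2}\bigl[x^2+2(M-p)x-\Delta\bigr]\bigl[x^2+2(M+p)x-\Delta\bigr].
\end{equation}
For generic $\Delta$ there are four distinct zeros, and the master integrals are $B_0$, $B_1$ and $B_2$. On the mass shell, $\Delta=0$, two zeros merge and $B_2$ becomes reducible. Eq.\,\eqref{eq:recurrence} with $Z=x^l/(z_1z_2)$ and $\gamma=1-\eps$ expresses all higher ranks through these integrals,
\begin{align}
(l+4\gamma)B_{l+3}+4M(l+3\gamma)B_{l+2}&+(4M^2-4p^2-2\Delta)(l+2\gamma)B_{l+1}\nonumber\\
&-4M\Delta(l+\gamma)B_l+l\Delta^2B_{l-1}=0 .
\end{align}

One may wonder whether identities of some other kind could eliminate one of the three integrals. This is impossible: \emph{the functions $B_0$, $B_1$ and $B_2$ are linearly independent over the rational functions of $\eps$, $M$, $p$ and $\Delta$}.

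To see this, we apply eq.\,\eqref{eq:energy}. The sum of all residues is a polynomial in $\bfk$, whose integral is scaleless. We can therefore keep only the pole in the lower half-plane and get
\begin{equation}
B_l=-i\pi\int d^d\bfk\,\frac{|\bfk|^{l-1}}{\Delta-\bfk^2-2M|\bfk|+2\bfp\cdot\bfk}.
\end{equation}
This function is analytic in $\Delta$ except for a cut along $[0,\infty)$. The large-$\bfk$ region, which requires the continuation in $\eps$, does not contribute to the discontinuity. Integrating the resulting delta function over the polar angle, we obtain
\begin{equation}
\mathrm{Disc}\,B_l=-\frac{2\pi^{3-\eps}}{p\,\Gamma(1-\eps)}\int_{x_-}^{x_+}dx\,x^lP(x)^{-\eps},\qquad
x_\pm=\sqrt{(M\mp p)^2+\Delta}-(M\mp p).
\end{equation}
Suppose that $\sum_{l=0}^2r_lB_l=0$ is a nontrivial relation. We may take the $r_l$ to be polynomials that are not all divisible by $\eps$. Taking the discontinuity and setting $\eps=0$ gives
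\begin{equation}
Q(x_+)=Q(x_-),\qquad Q(x)=\sum_{l=0}^2r_l\big|_{\eps=0}\,\frac{x^{l+1}}{l+1}.
\end{equation}
The two square roots in $x_\pm$ generate an extension of $\mathbb C(M,p,\Delta)$ of degree four. The equality therefore remains true when either of them changes sign. Thus $Q$ takes the same value at all four zeros of $P$. Since $\deg Q\le3$, it must be constant, and all $r_l$ vanish at $\eps=0$. This is a contradiction, so that the bound of three master integrals per sector is optimal.

\subsection{An elliptic triangle in Coulomb gauge}\label{sec:triangle}

Our last example has one massless relativistic propagator and two Coulomb propagators,
\begin{equation}
C=\int_k\frac1{(x^2-\bfk^2)(\bfk-\bfp)^2(\bfk-\bfp')^2}.
\end{equation}
We take elastic kinematics, $|\bfp'|=p$, with scattering angle $0<\vartheta<\pi$. Eq.\,\eqref{eq:P} gives
\begin{equation}
P=-\frac{x^4-2p^2x^2\cos\vartheta+p^4}{4p^2\cos^2(\vartheta/2)},
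\end{equation}
with the four distinct zeros $\pm p\,e^{\pm i\vartheta/2}$. The sector is therefore elliptic. Its curve is the isosceles case of the one found for the cosmological triangle in \cite{BBMMV,MS}. As shown in \cite{MS}, such a curve may drop out of a particular integral, so that we have to examine $C$ itself.

The integral is finite in $d=3$. The energy integration replaces the first propagator by $-i\pi/|\bfk|$. What remains is a massless triangle with a noninteger index, a special case of the integrals of \cite{BD}. Here it is simplest to evaluate it directly.

We set $\xi=\sin(\vartheta/2)$ and combine the Coulomb propagators with the Feynman parameter $\sin^2(\phi/2)$, $0\le\phi\le\pi$. The resulting denominator is $[(\bfk-\bfr)^2+\Lambda^2]^2$ with $\Lambda=p\,\xi\sin\phi$ and $r^2=\bfr^2=p^2-\Lambda^2$. The $\bfk$-integral is the Coulomb potential of a spherical charge distribution,
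\begin{equation}
\int\frac{d^3\bfk}{|\bfk|\,[(\bfk-\bfr)^2+\Lambda^2]^2}
=\int_0^\infty\frac{4\pi u^2\,du}{\max(u,r)\,(u^2+\Lambda^2)^2}
=\frac{2\pi}{r\Lambda}\arctan\frac r\Lambda .
\end{equation}
It follows that
\begin{equation}
C=-\frac{2i\pi^2}{p^2\xi}\,F(\xi),\qquad
F(\xi)=\int_0^{\pi/2}d\phi\,\frac{\arccos(\xi\sin\phi)}{\sqrt{1-\xi^2\sin^2\phi}} .
\end{equation}
Writing $\arccos=\pi/2-\arcsin$ and expanding the second term in $\xi$, we find
\begin{equation}
F(\xi)=\frac\pi2K(\xi)-\xi\;{}_3F_2\bigl(1,1,1;\tfrac32,\tfrac32;\xi^2\bigr),
\end{equation}
where $K$ is the complete elliptic integral of the first kind with modulus $\xi$. In particular, $F$ is analytic for $|\xi|<1$ and
\begin{equation}
F(\xi)+F(-\xi)=\pi K(\xi).
\label{eq:even}
\end{equation}

A function is called Liouvillian if it can be built from rational functions by algebraic operations, exponentials and primitives. This property is preserved by sums, by analytic continuation and by $\xi\to-\xi$. If $F$ were Liouvillian on some interval, then by eq.\,\eqref{eq:even} so would be $K$. However, $K$ solves a second-order equation in $\xi^2$ whose monodromy group is generated by $\bigl(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\bigr)$. This group is Zariski dense in $SL_2(\mathbb C)$, and a second-order equation with differential Galois group $SL_2(\mathbb C)$ has no nonzero Liouvillian solution \cite{Kovacic}. Hence $C$ is not Liouvillian.

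Multiple polylogarithms of algebraic arguments are Liouvillian. By section~\ref{sec:functions}, so are all coefficients in the $\eps$-expansion of Passarino-Veltman functions whose masses and momenta are algebraic in $\xi$. No combination of these functions with algebraic coefficients can therefore reproduce $C$, and the elliptic integrals cannot be omitted from the field $\mathcal F$.

\section{Summary}\label{sec:summary}

We have shown that the 1-loop integrals of NREFTs possess a universal basis. It consists of integrals with at most five simple propagators and at most two powers of the loop energy in the numerator. The reduction applies to arbitrary mixtures of the propagators in table~\ref{tab:props}, at arbitrary tensor rank and at every kinematic point. The number of master integrals of each sector is given exactly by table~\ref{tab:masters}. The upper bound of three is already required by the NRQED self-energy with recoil.

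We have also identified the functions that occur in the $\eps$-expansion. The only ingredients beyond algebraic functions and repeated integration are the complete elliptic integrals of triangle sectors. They are absent if all lines obey eq.\,\eqref{eq:common}, and they are unavoidable for a simple triangle in Coulomb gauge. Whether they survive in a given gauge invariant observable is a separate question.

Our results concern single loops in the vacuum. At finite temperature or density, total derivatives in the energy no longer integrate to zero, so that the temporal part of the reduction does not apply. As in the covariant case, the coefficients can also become large close to a degenerate point, even though the reduction works exactly at that point. An implementation of section~\ref{sec:usage} on top of the existing public codes and a numerical library for the integrals \eqref{eq:basis} would be natural next steps.

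\appendix

\section{Derivation of the differential equations}\label{app:de}

Here we prove the statement of section~\ref{sec:functions} by induction on the number of denominators. All reduction coefficients are algebraic in $\tau$ and rational in $\eps$. It is therefore enough to find, for each sector with $h_S>0$, integrals $X=(X_i)$ whose integrands span $H_S$ and which satisfy
\begin{equation}
\dot X=(\Omega_0+\eps\,\Omega_1)X+\text{subsector integrals}.
\label{eq:de}
\end{equation}
The dot denotes $d/d\tau$, the matrices $\Omega_0$ and $\Omega_1$ must be algebraic, and $\dot X=\Omega_0X$ must have a fundamental matrix with entries in $\mathcal F$. Variation of constants then shows, order by order in $\eps$ and starting from the lowest one, that all Laurent coefficients of $X$ lie in $\mathcal F$.

Let $J(\tau)$ be the Jacobian of the change of variables in section~\ref{sec:spatial}. It is an algebraic function. The $\tau$-derivative of $f$ at fixed old variables differs from $(wJ)^{-1}\partial_\tau(wJf)$ at fixed new variables $u$ by the total derivative $\sum_u\nabla_u(\dot u f)$. We now repeat the calculation of eq.\,\eqref{eq:intertwine} with $\partial_\tau$ in place of $\partial_x$. It shows that the $\tau$-derivative acts on the rational function $g(x)$ that represents an element of $H_S$ as
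\begin{equation}
g\ \to\ (JP^{\gamma-1})^{-1}\,\partial_\tau\bigl(JP^{\gamma-1}g\bigr).
\label{eq:taurule}
\end{equation}

\subsection{Sectors with dependent denominators}

For $n=t+1$ we choose $g_i=1/(x-x_i)$, where the $x_i$ are the zeros of $\tilde q$. The residues of $JP^{\gamma-1}g$ at these points vanish on the denominator of eq.\,\eqref{eq:Hdep} and determine the class of $g$. Thus eq.\,\eqref{eq:taurule} gives, up to subsectors,
\begin{equation}
\dot X_i=X_i\,\frac{d}{d\tau}\log\bigl[J\,P(x_i)^{\gamma-1}\bigr].
\end{equation}
This has the form \eqref{eq:de}, and its solution at $\eps=0$ is algebraic.

\subsection{Sectors with independent denominators}

For $n=t$ we use the notation of eq.\,\eqref{eq:roots}. We call the zero $x_j$ \emph{odd} if $t\,e_j$ is odd, and define
\begin{equation}
U=\prod_{j=1}^\rho(x-x_j)^{\sigma_j},\qquad
\sigma_j=\begin{cases}-\tfrac12-e_j\eps&\text{if $x_j$ is odd},\\ -e_j\eps&\text{otherwise}.\end{cases}
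\end{equation}
Since $\gamma-1=1-t/2-\eps$, the ratio of $U$ and $(P/P_0)^{\gamma-1}$ is a product of integer powers of the $x-x_j$. We can therefore define $g_i\in\KK[x,1/P]$ by
\begin{equation}
(P/P_0)^{\gamma-1}g_i=\frac{U}{x-x_i},\qquad i=1,\dots,\rho .
\end{equation}
The $g_i$ span $H_S$. Indeed, for $r\ge1$ the derivative of $U(x-x_i)^{-r}$ removes a pole of order $r+1$, and the derivative of $Ux^r$ removes the power $x^{r-1}$. The respective leading coefficients $\sigma_i-r$ and $r+\sum_j\sigma_j$ are nonzero, and only simple poles are created elsewhere.

From the identity
\begin{equation}
(\partial_\tau+\dot x_i\partial_x)\frac U{x-x_i}=\sum_{j\neq i}\sigma_j\,\frac{\dot x_i-\dot x_j}{x_i-x_j}\Bigl(\frac U{x-x_i}-\frac U{x-x_j}\Bigr)
\label{eq:pochhammer}
\end{equation}
we obtain, up to subsectors,
\begin{equation}
\dot X_i=X_i\,\frac{d}{d\tau}\log\bigl(JP_0^{\gamma-1}\bigr)+\sum_{j\neq i}\sigma_j\,(X_i-X_j)\,\frac d{d\tau}\log(x_i-x_j).
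\label{eq:system}
\end{equation}
This system is linear in $\eps$. At $\eps=0$ the first term is removed by an algebraic rescaling, and only odd zeros contribute to the sum. The $X_i$ of the odd zeros thus obey a closed subsystem. Once it is solved, each of the other $X_i$ follows by one integration, because its homogeneous solution is algebraic.

Let $r$ be the number of odd zeros. For $r\le1$ the subsystem is trivial. For $r=2$ the sum $X_1+X_2$ is constant and $X_1-X_2\propto1/(x_1-x_2)$.

If $r\ge3$, then $t$ is odd and $\deg P\ge3$. Hence $t=3$ and all zeros are simple, i.e.\ the sector is elliptic. We put $Y^2=\prod_j(x-x_j)$. By eq.\,\eqref{eq:pochhammer}, the subsystem is solved by the periods
\begin{equation}
X_i=\oint\omega_i,\qquad\omega_i=\frac{dx}{(x-x_i)\,Y},
\end{equation}
along the two cycles of the curve. Each $\omega_i$ has a single double pole, so that its periods are combinations of complete elliptic integrals of the first and second kind. Furthermore,
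\begin{equation}
\sum_i\omega_i=-2\,d\Bigl(\frac1Y\Bigr),\qquad \sum_ix_i\,\omega_i=(2-r)\frac{dx}Y-2\,d\Bigl(\frac xY\Bigr).
\end{equation}
By Legendre's relation, the period matrix of $dx/Y$ and $\omega_1$ is nonsingular. The second identity thus shows that the two period vectors are independent. The first shows that their components sum to zero, so that the constant vector $(1,\dots,1)$ is a third independent solution.

For $r=3$ we now have a fundamental matrix. For $r=4$ the Wronskian is proportional to the algebraic function $\prod_{i<j}(x_i-x_j)^{-1}$, and reduction of order gives the fourth solution by rational operations and primitives. In all cases the fundamental matrix has entries in $\mathcal F$, which completes the induction.

\end{document}
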